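\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Isolation Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle is \emph{isolating} if the vertices it misses are pairwise non-adjacent. The Isolation Lemma of Kessler and Schmidt says that, in a polyhedral graph with $n$ vertices and $n_5$ faces of size five, every isolating cycle shorter than $\min\{\lfloor\frac23(n+4)\rfloor,n\}$ can be rerouted so that it keeps all its vertices and gains between $1$ and $3+n_5$ new ones. It implies the tight lower bound on the circumference of essentially 4-connected planar graphs.

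The original proof is a long, non-local discharging argument. We give a short and self-contained proof, with the same threshold and the same increment, that needs no discharging. We choose a minimal set of faces that lie too densely along the cycle. Minimality forces these faces into a rigid pattern, and a single induction along this pattern finds the longer cycle.
\end{abstract}

\section{Introduction}
Tutte~\cite{Tutte} showed in 1956 that 4-connectedness forces a Hamiltonian cycle in a planar graph. For 3-connected planar graphs, also called \emph{polyhedral}, not even a cycle of linear length is guaranteed: Moon and Moser~\cite{MM} constructed such graphs on $n$ vertices in which all cycles have length $O(n^{\log_3 2})$.

A much studied class in between consists of the \emph{essentially $4$-connected} planar graphs, which are the polyhedral graphs whose only 3-separators are neighborhoods of vertices. Jackson and Wormald~\cite{JW} bounded their circumference from below by $\frac25(n+2)$. The bound rose to $\frac12(n+4)$ in~\cite{FHJ}, to $\frac35(n+2)$ in~\cite{FHMS1} and to $\frac58(n+2)$ in~\cite{FHMS2}, while examples in~\cite{FHJ} show that it cannot exceed $\lfloor\frac23(n+4)\rfloor$. Kessler and Schmidt~\cite{KS} reached this value, and so did Wigal and Yu~\cite{WY}.

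Wigal and Yu construct their cycle from scratch, by a quantitative theorem on Tutte paths. Kessler and Schmidt instead enlarge a given cycle in small steps, in any polyhedral graph. A cycle $C$ of $G$ is \emph{isolating} if $G-V(C)$ has no edge. Write $n_5(G)$ for the number of faces of size five, and call $C$ \emph{extendable} if some isolating cycle $C'$ of $G$ satisfies
\[
V(C)\subsetneq V(C')\qquad\text{and}\qquad |V(C')|\le |V(C)|+3+n_5(G).
\]
We give a new proof of the main result of~\cite{KS}.

\begin{lemma}[Isolation Lemma~\cite{KS}]\label{lem:main}
Let $G$ be a polyhedral graph with $n$ vertices, and let $C$ be an isolating cycle of $G$ of length $c$. If $c<\min\{\lfloor\frac23(n+4)\rfloor,n\}$, then $C$ is extendable.
\end{lemma}

The proof in~\cite{KS}, the only earlier one we know of, discharges weight between the faces along $C$. Its rule has seven conditions, one of which moves weight through arbitrarily long chains of faces called tunnels, and verifying it takes an extensive case analysis.

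We move no weight. If $C$ is short, there are too many faces of a certain kind for each to own two edges of $C$. As is customary with Hall's condition~\cite{Hall}, we pass to a minimal set of faces with this defect. Our main observation (Lemma~\ref{lem:blocks}) is that the corresponding part of $C$ splits into blocks of two vertices such that exactly two of the faces lead from each block to the next. We then carry a partial rerouting of $C$ from block to block, inspecting five consecutive vertices at a time.

Several ingredients come from earlier work. Our pockets are essentially the minor faces of~\cite{FHMS1,KS}, and Lemma~\ref{lem:pockets} refines the counts of minor faces given there. The notion of an arch is from~\cite{KS}. So are the zigzag paths through tunnels and the idea of paying for their new vertices with faces of size five; both reappear in Case~1 of Lemma~\ref{lem:sweep}. Our proof of Lemma~\ref{lem:main} uses no result of these papers. Kessler and Schmidt also remark that the rounding can be dropped if both sides of $C$ contain vertices; this addendum is not part of Lemma~\ref{lem:main}, and we do not reprove it.

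We recall two consequences drawn in~\cite{KS}. In a bipartite graph, $n_5(G)=0$ and all cycles are even, so each application of Lemma~\ref{lem:main} adds exactly two vertices.

\begin{corollary}[\cite{KS}]
Let $G$ be a bipartite polyhedral graph with $n$ vertices and an isolating cycle of length $c$. Then each even $l$ with $c\le l\le\lfloor\frac23(n+4)\rfloor$ is the length of an isolating cycle of $G$.
\end{corollary}

The second consequence is the circumference bound mentioned above.

\begin{theorem}[\cite{KS}]
An essentially $4$-connected planar graph with $n$ vertices has an isolating cycle of length at least $\min\{\lfloor\frac23(n+4)\rfloor,n\}$ that misses only vertices of degree three.
\end{theorem}
\begin{proof}
Polyhedral graphs with $n\le10$ are Hamiltonian~\cite{Dillencourt}. For $n\ge11$, the graph has an isolating cycle that misses only vertices of degree three~\cite[Lemma~4(i)]{FHJ}. Enlarge this cycle by Lemma~\ref{lem:main} until it is long enough.
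\end{proof}

\section{Preliminaries}
All graphs are finite and simple. We draw polyhedral graphs on the sphere; their facial cycles do not depend on the drawing~\cite{Whitney}. The \emph{sides} of a cycle $C$ are the two open discs it bounds. A \emph{chord} of $C$ is an edge outside $E(C)$ with both ends on $C$. We write paths by concatenating vertices and subpaths. For example, $Qvw$ follows the path $Q$ and then visits $v$ and $w$.

\section{Proof of the Isolation Lemma}\label{sec:proof}
Let $G$ and $C$ be as in Lemma~\ref{lem:main}, and suppose that $C$ is not extendable. The set $X:=V(G)\setminus V(C)$ is non-empty and independent. From $c+1\le\frac23(c+|X|+4)$ we get
\begin{equation}\label{eq:short}
c\le 2|X|+5.
\end{equation}
Every cycle that contains $V(C)$ is isolating, so we never have to check this property.

Let $V^+$ and $V^-$ be the parts of $X$ on the two sides of $C$, where $|V^+|\ge|V^-|$. Let $H$ be obtained from $G$ by deleting all chords of $C$. Since $H$ is 2-connected, its faces are bounded by cycles.

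\subsection{Pockets and Arches}
A \emph{pocket} is a face $f$ of $H$ that is incident with exactly one vertex of $X$, its \emph{apex} $x_f$. Deleting $x_f$ from the boundary of $f$ leaves a subpath of $C$, the \emph{base} of $f$. By the length, the edges and the inner vertices of a pocket we mean those of its base. Pockets on the same side have edge-disjoint bases. Every pocket has length at least two, since otherwise we could insert its apex into $C$.

We will number the vertices along $C$ as $v_0,v_1,\dots,v_c=v_0$. A pocket with base $v_av_{a+1}\dots v_b$, where $0\le a<b\le c$, has the \emph{span} $[a,b]$; it \emph{starts} at $a$ and \emph{ends} at $b$. Thus a pocket has a span unless $v_0$ is one of its inner vertices. If $V^-=\emptyset$, we count the empty side of $C$ as one more pocket. This \emph{dummy pocket} has span $[0,c]$ and no apex.

The next lemma provides many pockets. Its last condition will keep our paths from visiting an apex twice.

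\begin{lemma}\label{lem:pockets}
We have $c\ge6$. For a suitable numbering of $C$, there is a set $\mathcal P$ of at least $|X|+3$ pockets, each having a span, with the following property.
\begin{itemize}
\item[$(*)$] If two pockets of $\mathcal P$ with spans $[a,b]$ and $[a',b']$, $a<a'$, have the same apex, then $b=a'$, or else $a=0$ and $a'$ is even.
\end{itemize}
\end{lemma}
\begin{proof}
Let $W\in\{V^+,V^-\}$ be non-empty, and let $T$ be the graph that joins each vertex of $W$ to its incident faces of $H$. Then $T$ is a tree. Indeed, start with the whole side as a single face and insert the vertices of $W$ one at a time. Each insertion replaces the node of one face by a star, and each former neighbor of that node becomes adjacent to exactly one leaf of the star.

Root $T$ at a face $r$, and suppose that $v_0$ is incident with $r$. Every $y\in W$ has degree at least three, so we can select two children of $y$ whose boundaries share an edge at $y$. A selected face that is not a pocket has a child in $W$, and only $|W|-\deg_T(r)$ vertices of $W$ have a parent other than $r$. Hence at least $|W|+\deg_T(r)$ of the $2|W|$ selected faces are pockets.

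An inner vertex of a selected pocket is incident with no other face on this side, so it is not $v_0$. Thus the selected pockets have spans. If two of them have the same apex $y$, their boundaries share an edge $yw$. No third face on this side is incident with $w$, so $w\ne v_0$, and the two spans have the form $[a,b]$ and $[b,b']$.

We first find $|V^+|+2$ pockets on the side of $V^+$. If $|V^+|\ge2$, we use the selection above with a root $r$ of degree at least two and any vertex $v_0$ of $C$ incident with $r$. If $|V^+|=1$, this side consists of at least three pockets, and $c\le9$ by~\eqref{eq:short}. Their lengths cannot alternate in parity around $C$, as this would require $c\ge2+3+2+3$. So we can number $C$ such that three of them have spans $[0,p]$, $[p,q]$ and $[q,s]$ with $q$ even, and we take these three. In both cases this side has at least three pockets, which gives $c\ge6$.

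On the other side, we find $|V^-|+1$ pockets. If $V^-=\emptyset$, we take the dummy pocket. Otherwise we use the selection above, with any root incident with the vertex $v_0$ just chosen.
\end{proof}

The \emph{arches} of a pocket $f\in\mathcal P$ with span $[a,b]$ are the chords of $C$ drawn in $f$ and, unless $f$ is the dummy, the path $v_ax_fv_b$. We call the latter the \emph{proper} arch of $f$. Each arch joins two vertices $v_p$ and $v_q$ with $a\le p$ and $p+2\le q\le b$, and we refer to it as an \emph{arch $[p,q]$}. In the dummy pocket, a chord at $v_0=v_c$ is given the index $p=0$. When forming paths, we regard $v_0$ and $v_c$ as different vertices. As $G$ is plane and has minimum degree at least three, the following hold.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} No two arches $[p,q]$ and $[p',q']$ of one pocket \emph{cross}, that is, satisfy $p<p'<q<q'$.
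\item\label{A2} Let $v$ be an inner vertex of two pockets. Then $v$ is incident with an edge outside $E(C)$, and every such edge is a chord in one of these two pockets.
\end{enumerate}

\subsection{Structure of Crowded Sets}
Call a set of $k\ge1$ pockets of $\mathcal P$ \emph{crowded} if their spans lie in a common interval of length at most $2k-1$. By~\eqref{eq:short} and Lemma~\ref{lem:pockets}, $\mathcal P$ is crowded. Fix an inclusion-minimal crowded set $L\subseteq\mathcal P$, and let $k:=|L|$. Then $k\ge2$.

Shift the indices so that the first pocket of $L$ starts at $0$. Then all spans of $L$ lie in $[0,2k-1]$. Property~$(*)$ remains true for $L$, because no shift takes place if a pocket of $L$ already starts at $0$. We divide the indices into the \emph{blocks} $B_i:=\{2i,2i+1\}$, $0\le i\le k-1$ (see Figure~\ref{fig:blocks}).

\begin{lemma}\label{lem:blocks}
For every $0\le i\le k-2$, exactly two pockets of $L$ contain the edge $v_{2i+1}v_{2i+2}$. At least one of them starts in $B_i$, and at least one of them ends in $B_{i+1}$.
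\end{lemma}
\begin{proof}
Let $s_i$ and $e_i$ count the pockets of $L$ that start and end, respectively, at an index at most $2i+1$. If $e_i\ge i+1$, then $i+1$ pockets lie in $[0,2i+1]$. If $s_i\le i+1$, then $k-i-1$ pockets lie in $[2i+2,2k-1]$. Either would be a crowded proper subset of $L$, so $e_i\le i$ and $s_i\ge i+2$.

The number of pockets of $L$ that contain $v_{2i+1}v_{2i+2}$ is $s_i-e_i$, and it is at most two. Hence $s_i=i+2$ and $e_i=i$ for all $0\le i\le k-2$. Together with $s_{-1}=0$ and $e_{k-1}=k$, this gives $s_i>s_{i-1}$ and $e_{i+1}>e_i$. So some pocket starts in $B_i$, and some pocket ends in $B_{i+1}$. Each of these has length at least two and therefore contains $v_{2i+1}v_{2i+2}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=0.9cm]
\foreach \m in {0,...,4}{
  \fill[black!10,rounded corners] ({2*\m-0.35},-0.65) rectangle ({2*\m+1.35},0.25);
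  \node at ({2*\m+0.5},-2.05) {$B_{\m}$};
}
\draw (-0.6,0)--(9.6,0);
\draw (2,0)--(4,1.7)--(6,0);
\draw (7,0)--(8,1.2)--(9,0);
\draw[dashed,thick] (5,0)--(6.5,-1.5)--(8,0);
\draw[line width=2pt,line join=round]
  (0,0)--(1,1.2)--(2,0)--(1,0)--(2.5,-1.5)--(4,0)--(3,0) to[bend left=25] (6,0)--(5,0);
\foreach \m in {0,...,9}{
  \fill (\m,0) circle (2.6pt);
  \node at (\m,-0.42) {\small $v_{\m}$};
}
\foreach \px/\py in {1/1.2,4/1.7,8/1.2,2.5/-1.5,6.5/-1.5}{
  \draw[fill=white] (\px,\py) circle (2.8pt);
}
\end{tikzpicture}
\caption{A minimal crowded set of $k=5$ pockets, with white apexes and shaded blocks. The fat path is a $3$-good $(5,6)$-detour, and the dashed arch is an exit of it.}
\label{fig:blocks}
\end{figure}

\subsection{Detours and Exits}
From now on, all pockets and arches belong to $L$. Let $P_j:=v_0v_1\dots v_j$. For a path composed of edges of $C$ and arches, its \emph{cost} is the number of its proper arches whose pockets are not faces of size five of $G$. Such a path is a \emph{$(u,j)$-detour} if it runs from $v_0$ to $v_u$, contains an apex, and meets $V(C)$ exactly in $V(P_j)$.

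A $(j,j)$-detour of cost at most three contains between $1$ and $3+n_5(G)$ vertices of $X$, and it can replace $P_j$ in $C$. Since $C$ is not extendable,
\begin{equation}\label{eq:nodetour}
\text{there is no $(j,j)$-detour of cost at most three.}
\end{equation}
Our induction maintains a detour of one of three kinds.

\begin{definition}
Let $1\le i\le k-1$. A $(u,j)$-detour $Q$ is \emph{$i$-good} if its last edge lies in $C$ and one of the following holds.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D1} $(u,j)=(2i-1,2i)$, and $Q$ has cost at most one.
\item\label{D2} $(u,j)=(2i-1,2i+1)$, and $Q$ has cost at most two and contains the edge $v_{2i}v_{2i+1}$.
\item\label{D3} $(u,j)=(2i,2i+1)$, and $Q$ has cost at most three.
\end{enumerate}
An \emph{exit} of $Q$ is an arch $[u,t]$ with $t>j$ whose pocket contains $v_{2i-1}$.
\end{definition}

\begin{lemma}\label{lem:exit}
Let $Q$ be an $i$-good $(u,j)$-detour, and let $A$ be an exit $[u,t]$ of $Q$. Then $QA$ is a path of cost at most three, and of cost at most two in case~\ref{D1}. Moreover, $t\ge j+2$.
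\end{lemma}
\begin{proof}
The first claim is clear if $A$ is a chord. Let $A$ be the proper arch of a pocket $f$. Then $f$ starts at $u$ and contains $v_{2i-1}$, so $u=2i-1$. Thus \ref{D1} or~\ref{D2} holds, which gives the bounds on the cost.

Suppose that $x_f$ lies on $Q$. Then $Q$ contains a proper arch $[a,b]$ with apex $x_f$. As $b\le j<t$, it belongs to another pocket on the side of $f$, and hence $b\le u$. Since $u$ is odd, $(*)$ yields $b=u$. So the last edge of $Q$ is $x_fv_u$, which does not lie in $C$. This contradiction shows that $QA$ is a path.

Finally, if $t=j+1$, then $QA$ violates~\eqref{eq:nodetour}.
\end{proof}

\subsection{The Proof}
By Lemma~\ref{lem:exit}, an exit $[u,t]$ of a $(k-1)$-good detour would satisfy $t\ge2k$, although all arches lie in $[0,2k-1]$. The following lemma therefore gives the contradiction that proves the Isolation Lemma.

\begin{lemma}\label{lem:sweep}
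For every $1\le i\le k-1$, some $i$-good detour has an exit.
\end{lemma}
\begin{proof}
For $i=0,1,\dots,k-2$ in turn, we construct an $(i+1)$-good detour with an exit. If $i\ge1$, let $Q$ be the $i$-good $(u,j)$-detour found in the previous step, and let $A$ be its exit $[u,t]$.

To keep the notation short, we decrease all indices by $2i-2$, so that $B_i=\{2,3\}$ and $B_{i+1}=\{4,5\}$. Detours and the paths $P_a$ begin at the same vertex as before, and $P_a$ ends at $v_a$. Now $(u,j)\in\{(1,2),(1,3),(2,3)\}$, and we are looking for
\begin{itemize}[noitemsep]
\item a $(3,4)$-detour of cost at most one, or
\item a $(3,5)$-detour of cost at most two that contains $v_4v_5$, or
\item a $(4,5)$-detour of cost at most three.
\end{itemize}
It must end with an edge of $C$, which will be evident in each case. Its exit will be an arch of one of the two pockets that contain $v_3v_4$ by Lemma~\ref{lem:blocks}, and we consider only arches of these two pockets.

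We name the two pockets $f$ and $h$ as follows. If $i\ge1$, let $f$ be the pocket of $A$. It contains $v_1$, and it contains $v_3v_4$ because $t\ge4$ by Lemma~\ref{lem:exit}. If $i=0$, both pockets start in $B_i$. We then let $h$ be the one that ends first, or a shortest one if they end together. In both cases, \emph{$h$ starts at $2$ or $3$}; for $i\ge1$ this follows from Lemma~\ref{lem:blocks}.

A pocket that starts at $3$ or lies in $[2,5]$ is not the dummy, since the dummy starts where the detours do and has length $c\ge6$. In particular, \emph{$v_3$ is an end vertex of some arch}: either $f$ or $h$ starts at $3$ and we take its proper arch, or \ref{A2} applies to $v_3$.

\medskip\noindent\textbf{Case 1: $f$ has an arch $[1,4]$.}
Then $i\ge1$. If $(u,j)=(1,3)$, this arch is an exit that contradicts Lemma~\ref{lem:exit}. If $(u,j)=(2,3)$, then $t\ge5$ and this arch crosses $A$. Hence $(u,j)=(1,2)$, and the arch is an exit of $Q$.

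By Lemma~\ref{lem:exit}, $f$ has no arch $[1,3]$. By~\ref{A1}, $v_3$ is then an end vertex of no arch of $f$. So it is an end vertex of an arch of $h$, which must be an arch $[3,q]$ with $q\ge5$. This arch is an exit of the following $(3,4)$-detour of cost at most one.
\begin{itemize}
\item If $f$ contains the chord $v_1v_4$, take $Qv_4v_3$.
\item Otherwise $f$ has span $[1,4]$. If $f$ contains the chord $v_2v_4$, take $P_1x_fv_4v_2v_3$.
\item Otherwise $f$ contains no chord, so it is a face of size five of $G$. Take $Qx_fv_4v_3$, which is a path by Lemma~\ref{lem:exit} and has the same cost as $Q$.
\end{itemize}

From now on, let $f$ have no arch $[1,4]$. If $i\ge1$, then $t\ge5$, because $t=4$ forces $(u,j)=(1,2)$ by Lemma~\ref{lem:exit}. As $h$ starts at $2$ or $3$ and no arch of $f$ crosses $A$,
\begin{equation}\label{eq:left}
\text{the only possible arch $[p,q]$ with $p<2$ and $q\in\{3,4\}$ is a chord $v_1v_3$ in $f$.}
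\end{equation}
For $i=0$, there is no arch with $p<2$ at all.

\medskip\noindent\textbf{Case 2: $h$ ends at $4$.}
Then $h$ has span $[2,4]$. If $f$ contained the chord $v_1v_3$, the path $P_1v_3v_2x_hv_4$ would violate~\eqref{eq:nodetour}. By~\eqref{eq:left}, the arch at $v_3$ is thus an arch $[3,q]$ with $q\ge5$. It is an exit of the $(3,4)$-detour $P_2x_hv_4v_3$.

\medskip
In the remaining cases, $h$ ends after $4$. So does $f$, by $t\ge5$ if $i\ge1$ and by the choice of $h$ if $i=0$. Hence \ref{A2} applies to $v_4$, and by Lemma~\ref{lem:blocks} one of the two pockets ends at $5$. If $h$ does not, then $i\ge1$ and $t=5$. We can therefore define
\[
R:=\begin{cases}
P_3x_hv_5 & \text{if $h$ has span $[3,5]$,}\\
P_1v_3v_2x_hv_5 & \text{if $h$ has span $[2,5]$ and $f$ contains the chord $v_1v_3$,}\\
P_2x_hv_5 & \text{if $h$ has span $[2,5]$ and $f$ does not contain this chord,}\\
QA & \text{if $h$ ends after $5$.}
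\end{cases}
\]
By Lemma~\ref{lem:exit}, $R$ is a path of cost at most three. It ends at $v_5$ and contains an apex. Its vertices on $C$ are those of $P_5$ except for $v_4$ and possibly $v_3$.

\medskip\noindent\textbf{Case 3: $R$ contains $v_3$.}
Then either $R$ contains the edge $v_2v_3$, or $R=QA$ and $(u,j)=(2,3)$; here we use~\ref{D2}. Suppose that there is a chord $[2,4]$. In the first situation we replace the edge $v_2v_3$ of $R$ by $v_2v_4v_3$, and in the second we form $Qv_4$. Both results violate~\eqref{eq:nodetour}. By~\ref{A2} and~\eqref{eq:left}, there is thus an arch $[4,q]$ with $q\ge6$. It is an exit of the $(4,5)$-detour $Rv_4$.

\medskip\noindent\textbf{Case 4: $R$ does not contain $v_3$.}
Then either $R=P_2x_hv_5$, or $R=QA$ and $(u,j)=(1,2)$. By the definition of $R$ and by Lemma~\ref{lem:exit}, respectively, $R$ has cost at most two and $f$ does not contain the chord $v_1v_3$. If there is an arch $[3,q]$ with $q\ge6$, it is an exit of the $(3,5)$-detour $Rv_4v_3$, and we are done.

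Assume that there is no such arch. A pocket that starts at $3$ then has span $[3,5]$. But $h$ does not have this span, as $R$ avoids $v_3$. Neither does $f$: this would require $i=0$, and then $h$ would have span $[3,5]$ by its choice. So \ref{A2} applies to $v_3$, and by~\eqref{eq:left} the neighbors of $v_3$ in $G$ are exactly $v_2$, $v_4$ and $v_5$. As $G$ is 3-connected, $\{v_2,v_5\}$ does not separate $\{v_3,v_4\}$ from $X$. Hence $v_4$ has a neighbor outside $\{v_2,v_3,v_5\}$. By~\ref{A2} and~\eqref{eq:left}, there is an arch $[4,q]$ with $q\ge6$. It is an exit of the $(4,5)$-detour $Rv_3v_4$.
\end{proof}

\section{Algorithms}
The proof also recovers the linear running time obtained in~\cite{KS}.

\begin{theorem}
For $G$ and $C$ as in Lemma~\ref{lem:main}, a cycle $C'$ that shows $C$ to be extendable can be found in time $O(n)$.
\end{theorem}
\begin{proof}
Section~\ref{sec:proof} uses that $C$ is not extendable only to exclude pockets of length one and explicitly given detours that violate~\eqref{eq:nodetour}. Carrying out its constructions must therefore produce one of these, and hence $C'$. An embedding of $G$, the set $\mathcal P$ and all arches can be computed in linear time.

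To find $L$, let $s(a)$ count the pockets of $\mathcal P$ that start before $a$, and let $e(b)$ count those that end at or before $b$. For $a<b$, at least $e(b)-s(a)$ pockets lie in $[a,b]$, with equality if $[a,b]$ contains pockets of both sides. One side alone contributes at most $(b-a)/2$ pockets. So $[a,b]$ contains more than $(b-a)/2$ pockets if and only if
\[
2e(b)-b>2s(a)-a.
\]
A scan that maintains the minimum of the right-hand side finds the least $b$ for which such an $a$ exists, and then the greatest such $a$. No proper subinterval of $[a,b]$ has this property, so any $\lfloor(b-a)/2\rfloor+1$ pockets in $[a,b]$ form a minimal crowded set.

Each step in the proof of Lemma~\ref{lem:sweep} inspects only the arches at five consecutive vertices. It appends a bounded number of vertices to the previous detour or to a path $P_a$, which we store by its last index. All steps together thus take time $O(n)$.
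\end{proof}

\end{document}
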